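\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\A{\mathbb A}
\def\HH{\mathbb H}\def\JJ{\mathbb J}\def\fh{\mathfrak h_2}\def\ft{\mathfrak t}\def\fc{\mathfrak c}
\def\sG{\mathsf G}\def\sV{\mathsf V}\def\sX{\mathsf X}\def\sd{\mathsf d}\def\sn{\mathsf n}\def\pp{\mathsf p}
\def\cQ{\mathcal Q}\def\cL{\mathcal L}\def\cV{\mathcal V}\def\cM{\mathcal M}\def\cF{\mathcal F}
\def\cA{\mathcal A}\def\cZ{\mathcal Z}\def\cD{\mathcal D}\def\ee{\mathbf e}\def\e{\varepsilon}\def\bsl{\backslash}
\DeclareMathOperator{\tr}{tr}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title[Spectral average of $L$-values on ${\bf GSp}(2)$]{The spectral average of central $L$-values on ${\bf GSp}(2)$ for arbitrary levels, with the optimal error term}
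\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an asymptotic formula for the average of twisted spinor $L$-values, weighted by Bessel periods, over Siegel cusp forms of weight $\det^l\otimes{\rm Sym}^{2r}$ on $\Gamma_0^{(2)}(N)$. It holds for all $l\geq4$ and all $N$ prime to the twist, with error $O(N^\e(1+\delta N)^{1-l})$. We show that the exponent $1-l$ and the exponential decay in $l$ cannot be improved. A weighted equidistribution theorem for Satake parameters follows.
\end{abstract}
\maketitle

\section{Introduction}
The Bessel periods of a Siegel cusp form of degree $2$ are averages of its Fourier coefficients over a class group. Their squares are central $L$-values, by the refined Gan--Gross--Prasad conjecture, which Furusawa and Morimoto \cite{FM} proved in this case. Kowalski, Saha and Tsimerman \cite{KST} used these squares as harmonic weights for spinor $L$-functions. With Kitaoka's formula \cite{Ki}, moments of the central values were evaluated by Blomer \cite{Bl}, by Waibel \cite{Wa}, and recently by Blomer and Das \cite{BD}. Their error terms save a bounded power of the weight $l$ or of the prime level $N$. For the first moment a relative trace formula gives much more. This was shown by Tsuzuki \cite{Ts} in level one, and by Kuga and Tsuzuki \cite{KT1,KT2} in higher level. The error term $O_l(N^{-(l-6)/4+\e})$ of \cite[Theorem 1.1]{KT2} is the best known to us. That theorem assumes that the weight is scalar, even and at least $16$, that $N$ is square free, and that the primes dividing $N$ or the conductor of the twist are inert in the quadratic field.

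In this paper we remove these restrictions on the level and on the twist, lower the weight to $4$, allow vector-valued forms, and find the true exponent of the error term, which is $1-l$.

\subsection{Main results}
Set $\sG={\bf PGSp}_2$, $\Gamma={\bf Sp}_2(\Z)$ and $\ee(x)=e^{2\pi ix}$. Let $\sV$ be the space of symmetric matrices of degree $2$ and $\cQ$ the lattice of half-integral ones. The adjugate of $A$ is $A^\dagger$. On the Siegel space $\fh_2\ni Z=X+iY$ we use $d^*Z=\det Y^{-3}dX\,dY$. The elements $\sn(B),\sd(\lambda)\in\sG$ act by $Z\mapsto Z+B$ and $Z\mapsto\lambda Z$. If $g$ has blocks $A_g,B_g,C_g,D_g$ and similitude $\nu_g>0$, put $J(g,Z)=\nu_g^{-1}\det(C_gZ+D_g)$.

We write a form of weight $\det^l\otimes{\rm Sym}^{2r}$ as $F(Z;\xi)$, a homogeneous polynomial of degree $r$ on the cone $\{\xi\in\sV(\C)\mid\det\xi=0\}$. The action and the invariant norm are
\[
(F|g)(Z;\xi)=J(g,Z)^{-l}F(gZ;dg(\xi)),\qquad
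\|F\|(Z)^2=\det Y^l\int|F(Z;Y^{1/2}w\,{}^tw\,Y^{1/2})|^2dw,
\]
with the probability measure on the unit sphere of $\C^2$. Let $S_{l,r}(N)$ be the space of cusp forms on $\Gamma_0(N)=\{g\in\Gamma\mid N|C_g\}$, with $\langle F,F\rangle=\int_{\Gamma_0(N)\bsl\fh}\|F\|^2d^*Z$. For $T>0$ put $W_T=\tr(T\xi)^r\ee(\tr TZ)$. The average over ${\rm SO}(T)$ of the $T$-th Fourier term of $F$ is a multiple $b_F(T)W_T$ of $W_T$.

Let $E$ be an imaginary quadratic field of discriminant $D$, with class number $h_D$, with $w_D$ roots of unity and with Kronecker character $\kappa_D$. Put $\Delta=|D|/4$ and $\cQ_D=\{T\in\cQ\mid T>0,\ \det T=\Delta\}$. The ${\bf SL}_2(\Z)$-classes $[T]$ in $\cQ_D$ form the class group; let $\Lambda$ be a character of it. \emph{We assume that $l$ is even if $\Lambda^2=1$}, since otherwise all the periods below vanish. Set
\[
R(F)=\sum_{[T]}\Lambda(T)^{-1}b_F(T),\qquad
c_{l,r}=\int_{\sV(\Z)\bsl\fh}\|W_T\|^2d^*Z\quad(T\in\cQ_D),\qquad
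h_\Lambda=\tfrac12w_Dh_D(1+\delta_{\Lambda^2,1}).
\]
For a cuspidal representation $\pi$ of $\sG(\A)$, let $\mathcal B(\pi)$ be an orthonormal basis of the $\pi$-part of $S_{l,r}(N)$. The harmonic weight of $\pi$ is
\[
\omega(\pi)=c_{l,r}h_\Lambda^{-1}\sum_{F\in\mathcal B(\pi)}|R(F)|^2 .
\]
Let $\Pi(l,r,N)$ be the set of $\pi$ with $\omega(\pi)\neq0$.

Let $\mu$ be a primitive Dirichlet character modulo $M$, with Gauss sum $G(\mu)$, and suppose $(M,N)=1$. Let $L(s,\pi,\mu)$ be the finite part of the twisted spinor $L$-function, and put $L(s,\Lambda,\mu)=\sum_{\mathfrak a}\Lambda(\mathfrak a)\mu({\rm N}\mathfrak a){\rm N}\mathfrak a^{-s}$. As in \cite{KT2}, forms of smaller conductor carry a correction factor $\ft$, which we now define for every $N$. The form $F^\flat=F|\sd(1/N)$ is modular for $\Gamma^0(N)=\{g\in\Gamma\mid N|B_g\}$. Put
\[
F_T=\sum_{\substack{g\in\Gamma^0(N)\bsl\Gamma\\ N\mid\tr(TA_g^\dagger B_g)}}F^\flat|g,\qquad
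R_n(F)=N^{l-2}n^{1-l}\sum_{[T]}\Lambda(T)^{-1}b_{F_T}(nT/N),
\]
and define $\cZ$ and $\ft$ by continuation from $\Re s>2$ of
\begin{equation}\label{defZ}
\begin{split}
\cZ(s,\pi,\mu)&=\frac{c_{l,r}}{h_\Lambda}L(1+s,\Lambda,\mu)\sum_{n\geq1}\frac{\mu(n)}{n^s}\sum_{F\in\mathcal B(\pi)}R(F)\overline{R_n(F)}\\
&=\omega(\pi)L(\tfrac12+s,\pi,\mu)\,\ft(s,\pi,\mu).
\end{split}
\end{equation}
We shall see that $\cZ$ is holomorphic on $\Re s=0$, and that $\ft=1$ when $N=1$. If $\pi$ is not of Saito--Kurokawa type, its conductor $\fc(\pi)$ divides $N^2$, and $\ft$ is a Dirichlet polynomial with constant term $1$, supported on the divisors of $N^2/\fc(\pi)$. In particular $\ft=1$ when $\fc(\pi)=N^2$.

Let $S$ be a finite set of primes not dividing $NM$. Let $\mathcal H_S$ be the spherical Hecke algebra at $S$, $\widehat f$ the Satake transform of $f\in\mathcal H_S$, $y_S(\pi)$ the Satake parameter of $\pi$, and $[Y_S^0]$ the set of tempered parameters. Let $\mathfrak b_p$ be the Plancherel measure of the local Bessel model, the probability measure denoted $\mu_{p,d,\Lambda}$ in \cite[\S1.2]{KST}. Set
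\begin{gather*}
d\mathfrak m_S^{s,\mu}=\prod_{p\in S}\frac{L_p(\frac12+s,y_p,\mu)}{L_p(1+s,\Lambda,\mu)}\,d\mathfrak b_p(y_p),\qquad
\cM(s,\mu)=L(1+s,\Lambda,\mu)\,\mathfrak m_S^{s,\mu}(\widehat f),\\
\gamma_{l,r}(s)=\frac{\Gamma_\C(1+r-s)\Gamma_\C(l+r-1-s)}{\Gamma_\C(1+r+s)\Gamma_\C(l+r-1+s)},\qquad\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s).
\end{gather*}

\begin{thm}\label{T1}
Fix $D$, $\Lambda$, $r$, $\mu$, $S$, $f\in\mathcal H_S$ and $s\in i\R$. There is $\delta>0$ such that, for every $\e>0$,
\begin{multline*}
\sum_{\pi\in\Pi(l,r,N)}\widehat f(y_S(\pi))\,\omega(\pi)L(\tfrac12+s,\pi,\mu)\,\ft(s,\pi,\mu)\\
=\cM(s,\mu)+(-1)^l\mu(N)^2\frac{G(\mu)^4}{M^2}\,\frac{\gamma_{l,r}(s)}{(NM^2)^{2s}}\,\cM(-s,\bar\mu)+O\bigl(N^\e(1+\delta N)^{1-l}\bigr)
\end{multline*}
uniformly for all $l\geq4$ and all $N\geq1$ prime to $M$ and to $S$. At $s=0$ the main term is defined by continuity.
\end{thm}

Let $P(l,N)$ be the main term for $f=1$, $s=0$. When $r=0$ and $\Lambda=\mu=1$,
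\[
P(l,N)=2L(1,\kappa_D)\bigl(\log N+\tfrac{\Gamma'}{\Gamma}(l-1)-\log4\pi^2\bigr)+2L'(1,\kappa_D).
\]
In this case we determine the exact order of the error. Define the distance $d$ between two positive matrices $T,x$ of determinant $\Delta$ by $\cosh d=\tr(Tx^\dagger)/2\Delta$.

\begin{thm}\label{T2}
Let $\mathcal E(l,N)$ be the error in Theorem \ref{T1} for $r=s=0$, $\Lambda=\mu=1$ and $f=1$.
\begin{itemize}
\item[(i)] For each even $l\geq6$, we have $|\mathcal E(l,N)|\asymp N^{1-l}(\log N)^2$ as $N\to\infty$ through primes.
\item[(ii)] For each $N$, we have $\mathcal E(l,N)\asymp l^{-1/2}e^{-ld_N}$ as $l\to\infty$ through even integers. Here $d_N$ is the least distance between two distinct elements of $\cQ_D$ that are proportional modulo $N$. In particular $\cosh d_1=1+2/|D|$.
\end{itemize}
\end{thm}

The next theorem extends \cite[Theorem 1.2]{KT2}, where $r=0$, $l\geq14$, and $N$ is $1$ or an inert prime.

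\begin{thm}\label{T3}
There is an absolute constant $p_0$ with the following property. Let $\mu$ be real and $S\neq\varnothing$. Let $l\geq4$ be even, and let $N$ be square free, prime to $DM$ and to $S$, and without split prime factors below $p_0$. Then, for $\alpha\in C([Y_S^0])$,
\[
P(l,N)^{-1}\sum_\pi\alpha(y_S(\pi))\,\omega(\pi)L(\tfrac12,\pi,\mu)\,\ft(0,\pi,\mu)\longrightarrow\mathfrak m_S^{0,\mu}(\alpha)\qquad(lN\to\infty),
\]
where $\pi$ runs over the members of $\Pi(l,r,N)$ not of Saito--Kurokawa type. If $N=1$, or if $l$ is fixed and $N$ is prime, the sum may be restricted to newforms of general type.
\end{thm}

We compare Theorem \ref{T1} with \cite[Theorem 1.1]{KT2} where both apply. For newforms $\omega(\pi)$ is the weight used there, and for old forms $\ft$ is the polynomial that appears there (Lemma \ref{old}). Three constants differ from the printed ones.
\begin{itemize}
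\item The factor $2^{-l}$ in the error term of \cite{KT2} is too small for $N=1$ and $|D|>8$, by Theorem \ref{T2}(ii).
\item The factor $\prod_{q|N}(1+q^{-2})$ in the main term of \cite{KT2} disappears once the coset $\xi=0$, which contributes nothing, is omitted from the last local computation of that paper.
\item For non-real $\mu$, the constant of modulus one in our second term is the one dictated by the functional equation.
\end{itemize}

We do not treat $l=3$. The sign of the functional equation for real $\mu$ is $(-1)^l$, and every even weight in the discrete series range is covered. We do not prove a matching lower bound for $l=4$, and we do not track the dependence on $D$, $M$, $r$, $f$ and $s$.

\subsection{Structure of paper}
Our kernel is built from the Shintani function of \cite{Ts,KT2}, and it represents the zeta integral of Andrianov and Piatetski-Shapiro \cite{An,PS}. In \cite{KT2} the kernel is estimated for $\Re s>1$ and the centre is reached by convexity. We work on $\Re s=0$ throughout. We write the kernel as a sum of holomorphic extensions to $\fh$ of Eisenstein series on hyperbolic $3$-spaces. The level then enters through a single congruence, which produces a Sali\'e sum. The use of such extensions goes back to \cite{Sa,BR,KS}, and the averaging of a height function over circles to \cite{EMM}.

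The geometry is set up in \S2 and the spectral side is computed in \S3. In \S4 we state the results on the geometric side and deduce Theorem \ref{T1}. Theorem \ref{T3} is proved in \S5. The remaining sections contain the main terms (\S6), the error terms (\S7), the proof of Theorem \ref{T2} (\S8) and a $p$-adic computation (\S9).

\section{Preliminaries}
Implied constants, and positive constants $C$, may depend on $\e$ and on the data fixed in Theorem \ref{T1}. They do not depend on $l$ or $N$ unless that parameter is declared fixed.

\subsection{Known results}
Let $T_0\in\cQ_D$ be the principal form and $K=\sG(\widehat\Z)$. We normalize the $(T_0,\Lambda)$-Bessel function $B_\varphi$ on $\sG(\A_{\bf f})$ so that $B_\varphi(\sd(n))=n^{-l}\sum_{[T]}\Lambda(T)^{-1}b_F(nT)$ when $\varphi$ is the adelic lift of $F\in S_{l,r}(N)$. We use the following results.

(Q1) (\cite{Su}, \cite[\S2]{KST}.) The spherical Bessel functions on $\sG(\Q_p)$ with Satake parameter $y$ are the multiples of one function $B_y$ with $B_y(1)=1$. If $B_y(\sd(p^j))=p^{-3j/2}U_j(y)$, then $\sum_{j\geq0}U_j(y)p^{-js}=L_p(s,y)/L_p(s+\frac12,\Lambda)$. The integral $\int B_y(g)\,d\mathfrak b_p(y)$ vanishes off the double coset of $1$.

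(Q2) (\cite{Ar,GT,Ca}.) For $l\geq4$, each $\pi$ in $S_{l,r}(N)$ is of general, Yoshida or Saito--Kurokawa type. In the last case every Satake parameter has an entry $\pm p^{1/2}$. In the other cases $\pi$ is everywhere tempered, and $L(\frac12+s,\pi)=\pm\fc(\pi)^{-s}\gamma_{l,r}(s)L(\frac12-s,\pi)$.

(Q3) (\cite{KR,PSS}.) For $\pi$ in $S_{l,0}(1)$,
\[
L(\tfrac12+s,\pi,\mu)=(-1)^lG(\mu)^4M^{-2-4s}\gamma_{l,0}(s)L(\tfrac12-s,\pi,\bar\mu).
\]

\subsection{The exceptional isomorphism}
Let $\sX$ be the space of polynomials $v(Z)=a+\tr(xZ)+c\det Z$ with $x\in\sV$, written $v=(a,x,c)$. It carries the quadratic form $q(v)=(v,v)=\det x-ac$ of signature $(2,3)$. The action $(v|g)(Z)=J(g,Z)v(gZ)$ identifies $\sG$ with ${\rm SO}(q)$. The group $\Gamma$ preserves $\cL=\Z\oplus\sV(\Z)\oplus\Z$ and $\cL^*=\Z\oplus\cQ\oplus\Z$. It is transitive on the primitive isotropic vectors of $\cL$, and the stabilizer of $e_0=(1,0,0)$ is ${\bf SL}_2(\Z)\ltimes\sV(\Z)$.

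Let $v$ be real with $q(v)=\Delta$. The vector $w_Z=(\det Z,-Z^\dagger,1)$ satisfies $2(w,w_Z)=-w(Z)$, $q(w_Z)=0$ and $(w_Z,\bar w_Z)=2\det Y$. As $v^\perp$ has signature $(1,3)$, $v$ has no zero on $\fh$. Define $\zeta_v(Z)\in v^\perp\otimes\C$ and $\rho_v(Z)$ by
\[
(w,\zeta_v(Z))=i\sqrt\Delta\,\frac{w(Z)}{v(Z)}\quad(w\in v^\perp),\qquad\rho_v(Z)=\frac{|v(Z)|}{\sqrt{|D|\det Y}}.
\]
Then $q(\zeta_v)=1$ and $(\zeta_v,\bar\zeta_v)=2\rho_v^{-2}-1$. Hence $\rho_v\geq1$ and
\begin{equation}\label{zeta}
\zeta_v=\rho_v^{-1}\pp_v+i\sqrt{1-\rho_v^{-2}}\;\nu,\qquad q(\pp_v)=1,\quad q(\nu)=-1,\quad(\pp_v,\nu)=0.
\end{equation}
Let $\HH_v$ be the sheet of $\{q=1\}\subset v^\perp$ that contains the points $\pp_v(Z)$. It is a hyperbolic $3$-space, and $\zeta_v$ identifies the totally real submanifold $\{\rho_v=1\}$ of $\fh$ with it.

Suppose $v=(a,x,0)$ with $x>0$. The plane $\sV_x=\{B\in\sV\mid\tr xB=0\}$ is Euclidean for $|B|^2=-\det B$. We use the coordinates
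\begin{equation}\label{coord}
Z=\frac{\sqrt{|D|}\,z-a}{2\Delta}\,x^\dagger+\beta,\qquad y=\Im z,\qquad\beta=\beta_1+i\beta_2\in\sV_x(\C),\quad|\beta_2|<y .
\end{equation}
Then $v(Z)=\sqrt{|D|}z$ and $\rho=\rho_v=|z|(y^2-|\beta_2|^2)^{-1/2}$. The space $\HH_v$ is the upper half-space $\{z=iy,\ \beta_2=0\}$, and $\pp_v(Z)$ has height $\eta=\frac12(e_0,\pp_v)^{-1}=|z|^2/\rho y$. Putting $\Re(-1/z)=\theta/\eta$, we find
\begin{equation}\label{meas}
\begin{gathered}
|z|=\eta(\theta^2+\rho^{-2})^{-1/2}\geq\eta,\qquad y-|\beta_2|\geq\eta/2\rho,\\
d^*Z=C\rho^2d\rho\,d\theta\,d(\arg\beta_2)\,\eta^{-3}d\eta\,d\beta_1 .
\end{gathered}
\end{equation}

\subsection{Height functions}
For $m\geq1$ the set $\cV=\{v\in m^{-1}\cL^*\mid q(v)=\Delta\}$ is a finite union of $\Gamma$-orbits, and each stabilizer $\Gamma_v$ acts on $\HH_v$ with finite covolume. Choose smooth functions $u_v\geq2$ on $\Gamma_v\bsl\HH_v$, equivariantly in $v$, such that $u_v(\pp)=(e,\pp)^{-1}$ near the cusp given by a primitive $e\in\cL$. Then $\log u_v$ changes by at most $t+O(1)$ over a distance $t$. We write $u_v(Z)$ for $u_v(\pp_v(Z))$.

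After each cusp is moved to $e_0$, the quotient $\Gamma_v\bsl\fh$ is covered by finitely many sets $\{\beta_1\bmod\sV_x(\Z),\ \eta\gg1\}$, and $u_v\asymp\eta$ on each. So \eqref{meas} gives
\begin{equation}\label{int}
\int_{\Gamma_v\bsl\fh}\rho_v^{-3-\e}u_v^{\,b}\,d^*Z<\infty\qquad(b<2).
\end{equation}

\begin{lem}\label{circle}
The mean of $u_v$ over a circle of centre $\pp$ and radius $t$ in a geodesic plane is at most $u_v(\pp)+Ct$.
\end{lem}
\begin{proof}
On the plane $\HH_v\cap\nu^\perp$, where $q(\nu)=-1$, the function $\lambda=(e,\cdot)$ has Laplacian $2\lambda$, and $|\nabla\lambda|^2=\lambda^2-(e,\nu)^2$. So $\lambda^{-1}$ has Laplacian $-2(e,\nu)^2\lambda^{-3}\leq0$. Away from the cusps the Hessian of $u_v$ is bounded, by compactness. Hence the Laplacian of $u_v$ on any plane is at most $C$. By Green's formula, the derivative in $t$ of the mean is at most $C(\cosh t-1)/\sinh t\leq C$.
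\end{proof}

\subsection{Holomorphic extension}
Let $-1<\Re s<3$. Let $\phi$ be a function on $\HH_v$ with the Laplace eigenvalue of $(e,\cdot)^{-1-s}$ for isotropic $e$, and suppose $\phi=O(\exp5t)$ at distance $t$ from a base point. By the mean value property of eigenfunctions,
\begin{equation}\label{ext}
\widetilde\phi(Z)=\frac{7}{2^8\pi B(7+s,7-s)}\int_{\HH_v}\frac{\phi(\pp)\,d\pp}{(1+(\pp,\zeta_v(Z)))^{8}}
\end{equation}
agrees with $\phi$ on $\HH_v$. It is therefore the unique holomorphic extension of $\phi$ to $\fh$. Set
\[
\cD_v\phi=\frac{i^r}{(1+s)_r}\,(v/i)^{-l}\,v^{1-r}\partial_\xi^r(v^{r-1}\widetilde\phi).
\]
Every element of $\sX$ is affine on a line in a direction $\xi$ with $\det\xi=0$. So the operator $v^{1-r}\partial_\xi^rv^{r-1}=v^{-2r}(v^2\partial_\xi)^r$ sends $\psi(w/v)$ to $\psi^{(r)}(w/v)\,(\partial_\xi(w/v))^r$ for $w\in\sX$. With \eqref{ext} this shows that $(\cD_v\phi)|g=\cD_{v|g}(\phi\circ g)$.

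We note that $\rho_v$ and $u_v$ change by bounded factors on unit balls of $\fh$. Indeed, we may suppose that the centre is $i1_2$. Since $v$ is affine and zero-free on the lines just mentioned, and their directions span $\sV(\C)$, $d\log v$ is bounded on the ball. This settles $\rho_v$. For $u_v$, apply Harnack's inequality to $\Re(e,\zeta_v)=(e,\pp_v)/\rho_v$. In the same way, Cauchy's estimate gives
\begin{equation}\label{cauchy}
\|\cD_v\phi\|(Z)\ll|D|^{-l/2}\rho_v(Z)^{-l}\int_{{\rm dist}(Z',Z)\leq1}|\widetilde\phi(Z')|\,d^*Z'.
\end{equation}

\section{The kernel function: the spectral side}

\subsection{Eisenstein series}
A \emph{pair} is $(v,e)\in\sX(\Q)^2$ such that $q(v)=\Delta$, $e$ is isotropic and orthogonal to $v$, and $(e,\cdot)>0$ on $\HH_v$. If $e$ is primitive in $\cL$, the pair is $\Gamma$-equivalent to some $((a,T,0),e_0)$ with $T>0$. We then put
\begin{equation}\label{defF}
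\cF(v,e)=\frac{w_D}{2}\,\frac{\bar\mu(Ma)}{G(\bar\mu)}\bigl(\Lambda(T)+(-1)^l\Lambda(T)^{-1}\bigr)
\end{equation}
if $T\in\cQ_D$ and $Ma\in\Z$, and $\cF(v,e)=0$ otherwise. Extend $\cF$ to all pairs so that it is homogeneous of degree $1+s$ in $e$. Note that $\cF(-v,-e)=(-1)^l\cF(v,e)$. If $f$ acts by $F\mapsto\sum c_jF|g_j$, put $\cF_f(v,e)=\sum c_j\cF((v,e)|g_j^{-1})$. Choose $m$, a product of primes that divide $M$ or lie in $S$, so that $\cF_f(v,e)=0$ unless $v\in\cV$. For $\Re s>1$ define
\[
E_v(s,\pp)=L(1+s,\Lambda,\mu)\sum_{e\bmod\Q_{>0}}\cF_f(v,e)\bigl(\sqrt\Delta/(e,\pp)\bigr)^{1+s}\qquad(\pp\in\HH_v).
\]

The stabilizer $\mathsf H$ of $v_0=(0,T_0,0)$ is $\{h\in{\bf GL}_2(E)\mid\det h\in\Q^\times\}/\Q^\times$. Its Borel subgroup $\mathsf B$ consists of the elements $\sn(B)\sd(\lambda)\tau$ with $B\in\sV_{T_0}$ and $\tau\in E^\times/\Q^\times$. Choose $B_0\in\sV(\Z)$ with $\tr T_0B_0=1$. Each of the two summands of \eqref{defF}, evaluated at $(v_0,e_0)|g$, extends to a function of $g\in\sG(\A_{\bf f})/K$. This function is supported on $\mathsf B(\A_{\bf f})\sn(B_0/M)K$ and transforms on the left by $\Lambda^{\pm1}(\tau)\mu_\A(\lambda)|\lambda|^{1+s}$, where $\mu_\A$ is the idele class character of $\mu$. This is the usual adelic description of the class group.

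Thus $E_v$ is a combination of Eisenstein series on ${\bf GL}_2(\A_E)$ attached to Godement sections. Their standard theory (\cite[\S19]{Ja}, \cite{PS}, \cite[\S2]{KT2}) gives the following facts.

(E1) $E_v$ is meromorphic in $s$ and holomorphic on $\Re s=0$. On that line, in the coordinates \eqref{coord},
\begin{equation}\label{four}
\widetilde E_v=\sigma_v^+(v/i)^{1+s}+\sigma_v^-(v/i)^{1-s}+\sum_{\gamma\neq0}\sigma_v(\gamma)\,\frac zi\,K_s\Bigl(2\pi|\gamma|\frac zi\Bigr)\ee(\gamma\cdot\beta).
\end{equation}
Here $\gamma$ runs over the lattice dual to $\sV_x(\Z)$, and $\sigma_v(\gamma)\ll|\gamma|^\e$. At $s=0$ the constant term is read as a limit. The series converges on all of $\fh$ because $y>|\beta_2|$.

(E2) For $T\in\cQ_D$ and $a\in m^{-1}\Z$ we have $\sigma^\pm_{(Na,T,0)}=\mu(N)^{\mp1}\sigma^\pm_{(a,T,0)}$. Indeed, the two constant terms are right $K$-invariant and transform on the left by $\mu_\A(\lambda)^{\pm1}$ under $\sd(\lambda)$, $\lambda\in\widehat\Z^\times$, and conjugation by $\sd(\lambda)$ multiplies $a$ by $\lambda$.

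(E3) If $\mu=1$ and $f=1$, the sections are translates of spherical ones, and $\Gamma_\C(1+s)E_v(s)=(-1)^l\Gamma_\C(1-s)E_v(-s)$. If also $\Lambda=1$ and $s=0$, every $\sigma_v(\gamma)$ is a positive multiple of a divisor function.

\begin{lem}\label{bound}
Let $\Re s=0$. Then
\[
{\rm(a)}\quad\widetilde E_v\ll\rho_v\log^2(2\rho_v)\,u_v^{5/4},\qquad\qquad
{\rm(b)}\quad\int_{\Gamma_v\bsl\fh}|\widetilde E_v|\,\rho_v^{-15/4}\,d^*Z<\infty .
\]
\end{lem}
\begin{proof}
(a) In \eqref{ext} write $\pp=\pp_1\cosh\tau+\nu\sinh\tau$, with $\nu$ as in \eqref{zeta} and $\pp_1\in\HH_v\cap\nu^\perp$ at distance $t$ from $\pp_v(Z)$. Then $d\pp=\cosh^2\tau\,d\tau\,d\pp_1$ and
\begin{equation}\label{den}
1+(\pp,\zeta_v)=1+\rho^{-1}\cosh\tau\cosh t-i\sqrt{1-\rho^{-2}}\sinh\tau .
\end{equation}
The modulus of this is $\gg\cosh\tau\,(1+\rho^{-1}\cosh t)$. By (E1), $E_v(\pp)\ll e^{2|\tau|}(u_v\log u_v)(\pp_1)$. With $u=u_v(Z)$, Lemma \ref{circle} gives
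\[
\widetilde E_v(Z)\ll\int_0^\infty\frac{(u+t)(\log u+t)\sinh t}{(1+\rho^{-1}\cosh t)^8}\,dt\ll\rho\log^2(2\rho)\,u\log u .
\]

(b) We have $K_s(w)\ll|w|^{-1/2}e^{-\Re w}$ for $\Re w>0$. Let $\eta\gg1$. By Parseval's identity and \eqref{meas}, the mean of $|\widetilde E_v|$ over $\beta_1$ is
\[
\ll|z|^{1+\e}+|z|^{1/2}\Bigl(\sum_{\gamma\neq0}|\gamma|^{-1+2\e}e^{-2\pi|\gamma|\eta/\rho}\Bigr)^{1/2}\ll|z|^{1+\e}+|z|^{1/2}\rho^{1/2+\e}.
\]
The integral of this over $|\theta|\leq1$ is $O(\eta^{1+\e}\rho^{1/2+\e})$, which is integrable against $\rho^{2-15/4}\eta^{-3}d\rho\,d\eta$.
\end{proof}

\subsection{The Poincar\'e series}
Put $\alpha=l+r-1-s$. We write $N|a(v)$ if the first coordinate of $v$ lies in $Nm^{-1}\Z$. This condition is $\Gamma^0(N)$-invariant. Define
\[
\Phi_v=\Phi_{-v}=\Gamma(\alpha)(2\pi)^{-\alpha}\cD_vE_v,\qquad\Omega_N=\sum_{v\in\cV/\pm1,\ N|a(v)}\Phi_v .
\]
The functions $\Phi_v$ do not depend on $N$.

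\begin{lem}
For $l\geq4$ and $\Re s=0$, the series $\Omega_N$ converges absolutely and locally uniformly to a cusp form on $\Gamma^0(N)$.
\end{lem}
\begin{proof}
By \eqref{cauchy} and Lemma \ref{bound}(b),
\begin{equation}\label{L1}
\int_{\Gamma\bsl\fh}\sum_{v\in\cV}\rho_v^{1/4}\|\Phi_v\|\,d^*Z<\infty .
\end{equation}
As the terms are holomorphic, the convergence follows, and $\Omega_N$ is an integrable modular form. A non-zero Fourier coefficient of index ${\rm diag}(t,0)$ at some cusp would make the $X$-integral of the norm $\gg Y_{22}^{l/2}$, for $Y_{11}\asymp1$ and $Y_{22}\to\infty$. This contradicts integrability, because $l/2-3\geq-1$.
\end{proof}

\subsection{The spectral expansion}
\begin{prop}\label{spec}
The function $\cZ(s,\pi,\mu)$ continues holomorphically to $\Re s=0$, and there
\begin{equation}\label{RTF}
\sum_\pi\widehat f(y_S(\pi))\,\cZ(s,\pi,\mu)=h_\Lambda^{-1}\mu(N)N^{l-1-s}\sum_{[T]}\Lambda(T)^{-1}b_{\Omega_N}(T/N).
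\end{equation}
\end{prop}
\begin{proof}
We may choose the $g_j$ integral and invertible at $N$, with $N|B_{g_j}$. They then preserve the condition $N|a(v)$, so $\Omega_N$ is the image under $f$ of the kernel for $f=1$. Also $b_{F^\flat}(T/N)=N^{-l}b_F(T)$. By expansion in an orthonormal basis, it suffices to prove for $f=1$ that
\begin{equation}\label{unf}
\langle\Omega_N,F^\flat\rangle=c_{l,r}\,\bar\mu(N)N^{1+s}L(1+s,\Lambda,\mu)\sum_n\mu(n)\overline{R_n(F)}\,n^{-s},
\end{equation}
with the right side defined by continuation.

Let $F_v$ be the sum of $F^\flat|g$ over the $g\in\Gamma^0(N)\bsl\Gamma$ with $N|a(v|g^{-1})$. It equals $F_T$ if $v=(a,T,0)$ and $N|a$. The left side of \eqref{unf} is $\int_{\Gamma\bsl\fh}\sum_{\pm v}(\Phi_v,F_v)\,d^*Z$, with the pointwise inner product. Let $I_Q(s)$ be the same integral with each term restricted to $\rho_v\leq Q$. On that set $F_v$ decays rapidly in the cusps of $\Gamma_v$, so $I_Q$ is meromorphic for $-1<\Re s<3$.

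For $\Re s>2$ we unfold the Eisenstein series. The orbits of pairs are represented by $(v,e_0)$ with $v=(Nj/M,T,0)$, $j\bmod M$. We get
\[
I_Q(s)=L(1+s,\Lambda,\mu)\sum_{[T],\,j}\Lambda(T)\frac{\bar\mu(Nj)}{G(\bar\mu)}\int_{\sV_T(\Z)\bsl\{\rho_v\leq Q\}}(\phi_v,F_T)\,d^*Z,
\]
where $\phi_v=\Gamma(\alpha)(2\pi)^{-\alpha}\tr(T\xi)^r(v/i)^{-\alpha}$. Integration over $\beta_1$ and $\arg\beta_2$ leaves only the terms $b_{F_T}(nT/N)W_{nT/N}$ of $F_T$. By Hecke's bound they may be integrated one at a time. After a translation and a dilation, the $n$-th gives
\[
\ee(nj/M)\,(n/N)^{1-l-s}\,\overline{b_{F_T}(nT/N)}\;c_Q(s),
\]
where $c_Q(s)$ is the integral of $(\phi_v,W_T)$ over the same domain for $j=0$. So $I_Q(s)$ is the right side of \eqref{unf} with $c_Q(s)$ in place of $c_{l,r}$.

By \eqref{meas}, $c_Q$ is holomorphic for $-1<\Re s<3$. On $\Re s=0$ its integral converges absolutely for $Q=\infty$ too, being dominated by $\int_0^\infty y^{l+r-2}e^{-Cy}dy$. Folding it by Lipschitz's formula
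\begin{equation}\label{lip}
\Gamma(\alpha)(2\pi)^{-\alpha}\sum_{a\in\Z}((z+a)/i)^{-\alpha}=\sum_{n\geq1}n^{\alpha-1}\ee(nz)
\end{equation}
gives $c_\infty(s)=c_{l,r}\neq0$. Letting $Q\to\infty$ proves the continuation and \eqref{unf}.
\end{proof}

\begin{prop}\label{tpoly}
The function $\ft(s,\pi,\mu)$ is rational in the $\mu(p)p^{-s}$, $p|N$. It has an expansion $\sum_{d|N^\infty}t_d\,\mu(d)d^{-s}$ with $t_1=1$ and with $t_d$ independent of $\mu$. If $\pi$ is not of Saito--Kurokawa type, then $N_1=N^2/\fc(\pi)$ is an integer, $t_d=0$ unless $d|N_1$, and $t_{N_1/d}=\pm t_d$ with a sign independent of $d$.
\end{prop}
\begin{proof}
We first show $R_1=R$. Group the terms of $F_T$ by the set of primes dividing $(\det A_g,N)$. If this set contains $p$, the partial sum is invariant under translation by $(N/p)\sV(\Z)$. It then has no coefficient at $T/N$, as $T$ is primitive. The other cosets are represented by the $N^2$ elements $\sn(B)$ with $B\bmod N$ and $N|\tr TB$. So $b_{F_T}(T/N)=N^{2-l}b_F(T)$.

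Let $\varphi$ be the adelic lift of $F^\flat$. Let $\varphi'$ be the sum of its translates by $\prod_{p|N}\sG(\Z_p)$ that corresponds to $F_{T_0}$. Then $R_n(F)=N^{-2}n\,B_{\varphi'}(\sd(n/N))$. By (Q1), the primes not dividing $N$ contribute to \eqref{defZ} their Euler factors of $L(\frac12+s,\pi,\mu)$. For $p|N$ and small $\lambda\in\Q_p^\times$, the value $B_{\varphi'}(\sd(\lambda))$ depends only on the image of $\varphi'$ in the Siegel Jacquet module. This gives the rationality and the expansion.

If $\pi$ is tempered, Casselman's criterion gives $B_{\varphi'}(\sd(\lambda))\ll|\lambda|^{3/2-\e}$. So $\sum t_dd^{-s}$ converges absolutely for $\Re s>-\frac12$. Take $\mu=1$. By (E3) and \eqref{unf}, $\cZ(s)=(-1)^lN^{-2s}\gamma_{l,r}(s)\cZ(-s)$. With (Q2) we get $\ft(s)=\pm N_1^{-s}\ft(-s)$, and we compare coefficients on $\Re s=0$.
\end{proof}

\section{Proof of the main theorem}
For each $T$ we divide the vectors $v=(a,x,c)$, taken up to sign, into three classes:
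\[
c=0,\ x=T;\qquad\qquad c=0,\ x>0,\ x\neq T;\qquad\qquad c>0 .
\]
Accordingly the right side of \eqref{RTF} is a sum $\JJ_0+\JJ_1+\JJ_2$. The next two propositions are proved in \S6 and \S7.

\begin{prop}\label{main}
The term $\JJ_0$ is continuous in $s\in i\R$, and for $s\neq0$
\[
\JJ_0=\cM(s,\mu)+\mu(N)^2N^{-2s}\gamma_{l,r}(s)\,\cM^*(s,\mu).
\]
Here $\cM^*$ is independent of $N$ and $r$, and depends on $l$ only through its parity.
\end{prop}

\begin{prop}\label{err}
We have $\JJ_1\ll(1+\delta N)^{1-l}$ for some $\delta>0$, and $\JJ_2\ll(C/l)^lN^{1-l+\e}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{err} gives the error term, so it remains to find $\cM^*$ for $s\neq0$. Take $N=1$ and $r=0$, and let $l\to\infty$ with fixed parity. Put $\epsilon_s=(-1)^lG(\mu)^4M^{-2-4s}$. Applying (Q3) to the left side of \eqref{RTF} gives
\[
\cM(s,\mu)+\gamma_{l,0}(s)\cM^*(s,\mu)=\epsilon_s\gamma_{l,0}(s)\cM(-s,\bar\mu)+\epsilon_s\cM^*(-s,\bar\mu)+o(1).
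\]
By Stirling's formula $\gamma_{l,0}(s)l^{2s}$ tends to a non-zero limit, so $\gamma_{l,0}(s)$ has more than one limit point. Hence $\cM^*(s,\mu)=\epsilon_s\cM(-s,\bar\mu)$.
\end{proof}

\section{An application}
We prove Theorem \ref{T3}, starting with the positivity of the weights. Let $\pi$ be not of Saito--Kurokawa type. Then $L(\frac12,\pi,\mu)\geq0$ by \cite{LR}. Local Bessel functionals are unique \cite{RS}, so $\ft=\prod_{p|N}\ft_p$. By Proposition \ref{tpoly}, $\ft_p$ is a polynomial in $X=\mu(p)p^{-s}$, equal to $1$ or $1\pm X$ if $\pi_p$ is ramified. If $\pi_p$ is unramified, Lemma \ref{old} gives $\ft_p=1+bX+X^2$ with $-2<b<2$. At $s=0$ we have $X=\pm1$, so $\ft\geq0$.

The main term of Theorem \ref{T1} at $s=0$ is $P(l,N)(\mathfrak m_S^{0,\mu}(\widehat f)+o(1))$, and $|P(l,N)|\gg1$ for large $lN$. Fix $p\in S$, write $y_p=(y_1,y_2)$, and put
\[
\Psi(y)=\prod_{j=1,2}\bigl((y_j+y_j^{-1})^2-(p+1)^2/p\bigr).
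\]
It vanishes on all Saito--Kurokawa parameters and has no zero on $[Y_S^0]$. So the limit formula holds for $\alpha=\Psi\widehat f$. These functions are dense in $C([Y_S^0])$, and one of them is strictly positive. Since the measures are non-negative, the first assertion follows.

For $N=1$ there are no Yoshida lifts. Now let $l$ be fixed and $N$ prime. The old forms come from finitely many $\pi$, and $\mathfrak m_S^{0,\mu}$ has no atoms, so their mass tends to $0$.

Suppose that $\pi$ is of Yoshida type, with parameter $\sigma_1\boxplus\sigma_2$. By the multiplicity formula $\pi_N$ is not generic, so it is of type VIb. Then $N$ is inert \cite{RS}, $\ft=1$, and $\sigma_1,\sigma_2$ have level $N$ and distinct fixed weights. By \cite[Theorem 1.2]{FM} and the local factor in \cite{DPSS},
\[
\omega(\pi)\ll N^{-3}L(\tfrac12,\pi\times\mathcal{AI}(\Lambda))/L(1,\pi,{\rm Ad}).
\]
Moreover $L(1,\pi,{\rm Ad})=L(1,\sigma_1,{\rm Ad})L(1,\sigma_2,{\rm Ad})L(1,\sigma_1\times\sigma_2)\gg N^{-\e}$ by \cite{HL,RW}. The large sieve for cusp forms \cite[Chapter 7]{IK} and Cauchy's inequality give $\sum_{\sigma_j}|L(\frac12,\sigma_j\times\mathcal{AI}(\Lambda))L(\frac12,\sigma_j,\mu)|\ll N^{1+\e}$, since both conductors are $O(N^2)$. So the Yoshida lifts contribute $O(N^{-1+\e})$. \qed

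\section{Deduction of the main terms}
We prove Proposition \ref{main}. For $v=(Na,T,0)$, only the constant term of \eqref{four} contributes to the coefficient at $T/N$. This gives the continuity. We have
\[
\cD_v(v/i)^{1\pm s}=\frac{(1\pm s)_r}{(1+s)_r}\tr(T\xi)^r(v/i)^{1\pm s-l-r}.
\]
Summing over $a\in m^{-1}\Z$ by \eqref{lip} and using (E2), we obtain
\begin{gather*}
\JJ_0=A^++\mu(N)^2N^{-2s}\gamma_{l,r}(s)\frac{\Gamma_\C(1+s)}{\Gamma_\C(1-s)}A^-,\\
A^\pm=h_\Lambda^{-1}\sum_{[T]}\Lambda(T)^{-1}\sum_{a\in m^{-1}\Z/\Z}\sigma^\pm_{(a,T,0)}\ee(a).
\end{gather*}
It remains to show $A^+=\cM(s,\mu)$. For $N=1$ and $f=1$, the terms of $\Omega_1$ with $e=e_0$ add up to
\[
\Theta=L(1+s,\Lambda,\mu)\frac{w_D}2\sum_{T\in\cQ_D}\bigl(\Lambda(T)+(-1)^l\Lambda(T)^{-1}\bigr)\sum_{n\geq1}\mu(n)n^{l-2-s}W_{nT}.
\]
For general $f$ take the $g_j$ block upper triangular. Then $A^+=h_\Lambda^{-1}R(\sum c_j\Theta|g_j)$. The Bessel function of $\Theta$ is
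\[
h_\Lambda L(1+s,\Lambda,\mu)\prod_p\sum_{j\geq0}(\mu(p)p^{-2-s})^j\delta_{p,j},
\]
where $\delta_{p,j}$ is the spherical Bessel function supported on the double coset of $\sd(p^j)$ with $\delta_{p,j}(\sd(p^j))=1$. This double coset has $p^{3j}$ times the volume of that of $1$. By (Q1), the value at $1$ of $f_p$ applied to $\delta_{p,j}$ is therefore $p^{3j/2}\int\widehat f_pU_j\,d\mathfrak b_p$. Summing over $j$ with (Q1) gives $A^+=L(1+s,\Lambda,\mu)\mathfrak m_S^{s,\mu}(\widehat f)$. \qed

\section{Error term estimates}
We prove Proposition \ref{err}. Fix a class representative $T$. The coefficient $b(T/N)$ is $O(N^r)$ times the maximum, over bounded $\xi$, of the full Fourier coefficient at $T/N$.

\subsection{Estimation of $\JJ_1$}\label{sJ1}
Let $x\neq T$ be at distance $d$ from $T$. In the coordinates \eqref{coord}, $\tr(TZ)/N$ is a real constant plus $tz+\gamma\cdot\beta$, where
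\[
t=\sqrt{|D|}\,N^{-1}\cosh d,\qquad|\gamma|=\sqrt{|D|}\,N^{-1}\sinh d .
\]
Only the $\gamma$-th term of \eqref{four} contributes. It is present exactly when $N|\tr TB$ for all $B\in\sV_x(\Z)$. Since $x$ and $T$ are primitive at the primes dividing $N$, this means that they are proportional modulo $N$. The admissible $a$ have density $m/N$ in $\R$. So $x$ contributes $m\sqrt{|D|}/N$ times an average, over $a$, of integrals over $\Re z\in\R$.

With $\lambda_w=|\gamma|z\cosh w+\gamma\cdot\beta$ we have
\[
K_s(2\pi|\gamma|z/i)\,\ee(\gamma\cdot\beta)=\int_0^\infty\ee(\lambda_w)\cosh(sw)\,dw.
\]
By Leibniz's rule, the $\gamma$-th term of $\Phi_v$ is $\Gamma(\alpha)(2\pi)^{-\alpha}|D|^{-l/2}\sigma_v(\gamma)$ times the $w$-integral of a combination, with bounded coefficients, of
\[
(z/i)^{1-l-j}\ee(\lambda_w)\,(\partial_\xi z)^j(\partial_\xi\lambda_w)^{r-j}\qquad(0\leq j\leq r).
\]
Put $t_w=t-|\gamma|\cosh w$. The integral over $\Re z$ replaces $(z/i)^{1-l-j}\ee(\lambda_w)$ by $(2\pi)^{l+j-1}t_w^{l+j-2}/\Gamma(l+j-1)$ if $t_w>0$, and by $0$ otherwise. We have $t_w\leq\sqrt{|D|}e^{-d}/N$, and $t_w>0$ forces $w<1/\sinh d$. As $\partial_\xi z\ll e^d$, both $t_w\partial_\xi z$ and $\partial_\xi\lambda_w=\tr(T\xi)/N-t_w\partial_\xi z$ are $O(1/N)$. Hence $x$ contributes $O(l^r|\gamma|^\e e^{-(l-2)d}/\sinh d)$ to $\JJ_1$.

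Extend $T$ to a basis $T,T_1,T_2$ of $\cQ$, and write $mx=n_0T+N(n_1T_1+n_2T_2)$. The vector ${\bf n}=(n_1,n_2)\in\Z^2-\{0\}$ determines $x$, and $\sinh d=N|{\bf n}|$ for a fixed Euclidean norm. Thus
\[
\JJ_1\ll l^r\sum_{{\bf n}\neq0}|{\bf n}|^\e(1+N|{\bf n}|)^{1-l}\ll(1+\delta N)^{1-l}
\]
for any $\delta<\min|{\bf n}|$, because $l-1\geq3$.

\subsection{An exponential sum}
Translation by $B\in\sV(\Z)$ sends $(a,x,c)$ to $(v(B),x+cB^\dagger,c)$. In the rest of \S7 and in \S8, $v$ runs over the vectors of $\cV$ with $c>0$, modulo translation. Unfolding gives
\begin{equation}\label{J2}
\JJ_2=\frac{\mu(N)N^{l-4-s}}{h_\Lambda}\sum_{[T]}\Lambda(T)^{-1}\sum_vS_vI_v,\qquad
S_v=\sum_{\substack{B\in\sV(\Z/N\Z)\\ N\mid v(B)}}\ee\Bigl(\frac{\tr TB}N\Bigr).
\end{equation}
Here $I_v$ is the coefficient of $\tr(T\xi/N)^r$ in the ${\rm SO}(T)$-average of $\int_{\sV(\R)}\Phi_v(Z;\xi)\ee(-\tr TZ/N)\,dX$. It does not depend on $Y$.

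For $k|N$, let $\cV_k$ be the set of $v$ such that $k|mc$ and $x\equiv tT\pmod k$ for some unit $t$.

\begin{lem}\label{salie}
Let $k=(mc,N)$. Then $S_v=0$ unless $v\in\cV_k$, and $S_v\ll N^{1+\e}k$.
\end{lem}
\begin{proof}
By the Chinese remainder theorem we may take $N=p^n$ and $k=p^j$, and replace $\ee$ by any character $\psi$ of $\Q_p$ of conductor $\Z_p$. We must prove the bound $O(p^{n+j})$. With $x_t=tx+T$, the sum is
\[
p^{-n}\sum_{t\bmod p^n}\ \sum_{B\bmod p^n}\psi\bigl(p^{-n}(ta+\tr x_tB+tc\det B)\bigr).
\]
Shifting $B$ shows that the inner sum vanishes unless $x_t\equiv0\bmod(tc,p^n)$. As $T$ is primitive, this forces $t$ to be a unit with $tx\equiv-T\pmod{p^j}$. The first claim follows, and $t$ is determined modulo $p^j$. If $j=n$ the trivial bound now suffices.

Let $j<n$. Completing the square, we find that the inner sum is
\[
\psi\Bigl(-\frac{\Delta(t+t^{-1})+\tr Tx^\dagger}{cp^n}\Bigr)\sum_{B\bmod p^n}\psi\Bigl(\frac{tc}{p^n}\det\Bigl(B+\frac{x_t^\dagger}{tc}\Bigr)\Bigr).
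\]
Here $x_t^\dagger/tc\in\cQ\otimes\Z_p$. The Gauss sum is $O(p^{3(n+j)/2})$. It depends on $t$ only through a power of the Legendre symbol if $p$ is odd, and only through $t\bmod2^{j+3}$ if $p=2$. The classical bound for Kloosterman and Sali\'e sums states that
\[
\int_U\chi(t)\psi(\lambda(t+t^{-1}))\,dt\ll|\lambda|_p^{-1/2},
\]
where $\chi^2=1$ and $U$ is $\Z_p^\times$ or a coset in it of some $1+p^i\Z_p$. With $\lambda=-\Delta/cp^n$ this gives the factor $p^{-(n+j)/2}$ that we need.
\end{proof}

\begin{lem}\label{count}
The number of $v\in\cV_k$ with a given $c$ is $O(c^{2+\e}k^{-2})$. If $m=1$, the number of all $v$ with a given $c$ is at most $c^2\sigma_0(c)$, where $\sigma_0$ counts divisors.
\end{lem}
\begin{proof}
Put $c_1=mc$ and $mx=\left[\begin{smallmatrix}x_1&x_2/2\\x_2/2&x_3\end{smallmatrix}\right]$. We count $x_1,x_3\bmod c_1$ and $x_2\bmod2c_1$ with $4x_1x_3\equiv x_2^2-m^2D\pmod{4c_1}$. The parity of $x_2$ is fixed. Given $x_1$ and $x_2$, there are at most $(x_1,c_1)$ values of $x_3$. This proves the second claim.

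In $\cV_k$ we have $t^2D\equiv D\pmod k$, which leaves $O(k^\e)$ values of $t$. For each there are $O(c_1/k)$ values of $x_2$, and $x_1$ lies in one class modulo $k$ with $(x_1,k)\ll1$. The sum of $(x_1,c_1)$ over this class is $O(\sigma_0(c_1)c_1/k)$.
\end{proof}

\subsection{Estimation of $\JJ_2$}\label{sJ2}
For each $v$ we use the coordinate $W=(cZ+x^\dagger)/\sqrt\Delta$. This change of variable lies in $\sG(\R)^0$ and turns $v$ into $\sqrt\Delta(\det W-1)$.

\begin{lem}\label{scale}
If $\det\Im W\geq4$, then $\rho_v\asymp|\det W|(\det\Im W)^{-1/2}$. For $y\geq1$, the values of $\pp_v$ at $W$ and at $yW$ are at bounded distance.
\end{lem}
\begin{proof}
The first claim follows from $|\det W|\geq\det\Im W$. In this proof write $W=X+iY$, and put $P=\det Y\cdot(Y+XY^{-1}X)$, so that $\det P=|\det W|^2\det Y$. The isotropic vectors of $v^\perp$ that are positive on $\HH_v$ are the $e=(t,x_1,t)$ with $x_1\geq0$ and $\det x_1=t^2$. We compute
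\[
\Re(e,\zeta_v)=\frac{\tr x_1(P+Y)+2t\Im\det W}{|\det W-1|^2}.
\]
Now $Y\leq P/4$ and $\tr x_1P\geq2|t|\sqrt{\det P}\geq4|t\det W|$. So $(e,\pp_v)\asymp\tr(x_1P)/\sqrt{\det P}$ uniformly in $e$. The right side is invariant under $W\mapsto yW$.
\end{proof}

Fix a compact set $\mathcal Y$, with non-empty interior, of positive matrices of determinant at least $4m^2\Delta$. Put
\[
\cA_v(b)=\int_{\mathcal Y}\int_{\sV(\R)}\rho_v^{-3-\e}u_v^{\,b}\,dX\,dY .
\]
By \eqref{int}, $\sum_v\cA_v(b)<\infty$ for $b<2$. By Lemma \ref{scale}, $\cA_v(0)\ll c^{-3-\e}$, so Lemma \ref{count} (with $\e/2$) gives $\sum_{\cV_k}\cA_v(0)\ll k^{-3}$. By H\"older's inequality,
\[
\sum_{v\in\cV_k}\cA_v(\tfrac54)\leq\Bigl(\sum_v\cA_v(\tfrac{15}8)\Bigr)^{2/3}\Bigl(\sum_{v\in\cV_k}\cA_v(0)\Bigr)^{1/3}\ll k^{-1}.
\]
With Lemma \ref{salie} we obtain
\begin{equation}\label{SA}
\sum_v|S_v|\,\cA_v(\tfrac54)\ll N^{1+\e}.
\end{equation}

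Put $y=lN$, and average the integral defining $I_v$ over $Y\in y\mathcal Y$. On this set the exponential factor is $O(C^l)$, and $\Phi_v(Z;\xi)\ll C^ly^{-l-r}\|\Phi_v\|$. By \eqref{cauchy} and Lemma \ref{bound}(a),
\[
\|\Phi_v\|\ll C^l\Gamma(l)\rho_v^{1-l}\log^2(2\rho_v)\,u_v^{5/4}.
\]
We rescale $W$ by $y$ and apply Lemma \ref{scale}. This gives
\begin{equation}\label{Iv}
I_v\ll(C/l)^lN^{4-2l}\log^2(2N)\int_{\mathcal Y}\int_{\sV(\R)}\rho_v^{1-l}\log^2(2\rho_v)\,u_v^{5/4}\,dX\,dY.
\end{equation}
For $l\geq5$ the integral is $O(\cA_v(\frac54))$, and \eqref{J2} and \eqref{SA} give the bound for $\JJ_2$.

For $l=4$ we split each integral, before rescaling, at $\rho_v=N^{20}$. The part with $\rho_v\leq N^{20}$ is treated as above, at the cost of a factor $N^{O(\e)}$. In the other part we use $|S_v|\leq N^3$ and fold the $X$-integrals back to $\sV(\R)/\sV(\Z)$. The region with $X$ in the unit cube and $Y\in y\mathcal Y$ lies in a Siegel set independent of $N$. By \eqref{L1}, this part contributes
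\[
\ll N^2\int_{\Gamma\bsl\fh}\ \sum_{v\in\cV,\ \rho_v>N^{20}}\|\Phi_v\|\,d^*Z\ll N^{-3}.
\]
This completes the proof of Proposition \ref{err}. \qed

\section{The true order of the error term}
Let $r=s=0$, $\Lambda=\mu=1$, $f=1$ and $m=1$. Then $\mathcal E(l,N)=\JJ_1+\JJ_2$.

\subsection{Proof of Theorem \ref{T2}(ii)}
The vectors $(a,x,0)$ with $N|a$ and a given $x$ now form one orbit under $N\sV(\Z)$. So the computation in \S\ref{sJ1} gives the exact formula
\[
\JJ_1=\frac1{h_\Lambda\sqrt{|D|}}\sum_{[T]}\sum_x\sigma_{(0,x,0)}(\gamma)\int_0^\infty\max(0,\cosh d-\sinh d\cosh w)^{l-2}dw,
\]
where $x\in\cQ_D-\{T\}$ is proportional to $T$ modulo $N$. All terms are positive by (E3). The integral is at most $e^{-(l-2)d}/\sinh d$, and for fixed $d$ it is $\asymp l^{-1/2}e^{-ld}$ by Laplace's method. Hence $\JJ_1\asymp l^{-1/2}e^{-ld_N}$, and $\JJ_2$ is negligible.

The integer $|D|\cosh d=2\tr Tx^\dagger$ has the parity of $D$. It equals $|D|+2$ for $T_0$ and its transform by $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. This gives $d_1$. \qed

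\subsection{An asymptotic formula for the extended Eisenstein series}
\begin{lem}\label{asym}
For each $v$ there is $\theta_v\in(0,1]$, equal to $1$ if $c=1$, such that in the coordinate $W$
\[
\frac{\widetilde E_v(yW)}{y\log^2y}\longrightarrow C\,\theta_v\det(W/i)^{1/2}\qquad(y\to\infty),
\]
with $C>0$ independent of $v$.
\end{lem}
\begin{proof}
The coefficient $\sigma^+$ is the same positive multiple of $\zeta_E(1+s)$ at all cusps, and $E_v$ is regular at $s=0$. So $E_v=Cu_v\log u_v+O(u_v)$, with $C$ independent of $v$.

The points $W=iY_1$ with $\det Y_1=1$ form a geodesic plane in $\HH_v$, with normal $\nu=(1,0,1)$. The principal congruence subgroup of level $2c$ in ${\bf SL}_2(\Z)$ acts on this plane through $\Gamma_v$. Its cusps correspond to the primitive $w\in\Z^2$, and the associated primitive vector of $\cL$ is
\[
e(Z)=k(w)\,{}^tw(Z+x^\dagger/c)w,
\]
where $k(w)$ is the denominator of ${}^twx^\dagger w/c$. Let $\theta_v$ be the mean of $1/k(w)$ over these cusps, and put $y_w=1/{}^twY_1w$. On the surface at distance $\tau$ from the plane, near the cusp $w$, we have $u_v=2y_w/(k(w)\cosh\tau)$.

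The Eisenstein series $\sum_wk(w)^{-1}y_w^{1+\lambda}$ on the plane has a simple pole at $\lambda=0$, with constant residue $C\theta_v$. Let $E^{(1)}$ be its coefficient of $\lambda^1$. Comparing the growth in the cusps, we see that $E_v=CE^{(1)}/\cosh\tau+O_{v,\tau}(u_v)$ on the surface at distance $\tau$. Taking the mean over a circle of radius $t$ multiplies this Eisenstein series by
\[
\frac1\pi\int_0^\pi(\cosh t+\sinh t\cos\phi)^\lambda d\phi=1+(t+O(1))\lambda+(\tfrac12t^2+O(t))\lambda^2+\cdots .
\]
With Lemma \ref{circle} it follows that the circle means of $E_v$ are $C\theta_vt^2/\cosh\tau+O_{v,\tau}(t)$ as $t\to\infty$.

At $W=iyY_1$ we have $\rho_v\sim y/2$ and $\pp_v=iY_1$, and the vector $\nu$ of \eqref{zeta} is normal to our plane. In \eqref{ext} and \eqref{den} substitute $\cosh\tau\cosh t=\rho_vt_1$. The proof of Lemma \ref{bound}(a) justifies dominated convergence, and
\[
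\frac{\widetilde E_v(iyY_1)}{y\log^2y}\to C\theta_v\int_\R\int_0^\infty\frac{dt_1\,d\tau}{(1+t_1-i\sinh\tau)^8}=\frac{C\theta_v}7\int_\R\frac{d\tau}{(1+\cosh\tau)^7}.
\]
The last step shifts $\tau$ by $\pi i/2$. This proves the lemma for purely imaginary $W$. The functions of $W$ in question are locally bounded by Lemmas \ref{bound}(a) and \ref{scale}, so Vitali's theorem gives the general case.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(i)}
Fix an even $l\geq6$, and let $N$ be a large prime. Then $\JJ_1\ll N^{1-l}$ is negligible. Substitute $Z=NZ'-x^\dagger/c$ in $I_v$. By Lemma \ref{asym}, with the majorant of \S\ref{sJ2},
\[
\frac{I_v}{N^{4-2l}\log^2N}\to i^lC\,\theta_vc^{1-l}\int_{\sV(\R)}\det(Z'/i)^{\frac12-l}\ee(-\tr TZ')\,dX'.
\]
By Siegel's formula the last integral is positive and depends only on $l$ and $\Delta$. Lemma \ref{salie} gives $S_v\ll Nc$. In \eqref{Iv} we have $\rho_v\gg c$, so for $l\geq6$ the integral there is $O(c^{-1}\cA_v(\frac54))$. Hence the tails of the sum over $v$ in \eqref{J2} are small, uniformly in $N$. It remains to compute $S_v$ for fixed $v$ and $N\nmid2cD$.

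Work modulo $N$, and write $B+x^\dagger/c=bT^\dagger+\beta$ with $\tr T\beta=0$. The congruence becomes $-\det\beta=\Delta(b^2-c^{-2})$. It has $N-\kappa_D(N)$ solutions $\beta$ if the right side is non-zero, and $\kappa_D(N)N$ more if it is zero. Therefore
\[
S_v=\kappa_D(N)N\sum_\pm\ee\bigl(\bar c\,(\pm2\Delta-\tr Tx^\dagger)/N\bigr),\qquad c\bar c\equiv1\pmod N,
\]
where $\pm2\Delta-\tr Tx^\dagger$ is an integer. So $|S_v|\leq2N$, and $S_v\sim2\kappa_D(N)N$ for the single $v$ with $c=1$. By Lemma \ref{count}, the terms with $c\geq2$ amount in the limit to at most
\[
\sum_{c\geq2}\sigma_0(c)c^{3-l}\leq\zeta(3)^2-1<\tfrac12
\]
times the terms with $c=1$. Hence $|\JJ_2|\asymp N^{1-l}\log^2N$. \qed

\section{The $p$-adic factor for old forms}
\begin{lem}\label{old}
Let $p\,\|\,N$, and let $\pi_p$ be unramified and tempered. Let $\lambda_\pi\in[-4,4]$ be the trace of its Satake parameter, and put $\lambda=\sum_{{\rm N}\mathfrak p=p}\Lambda(\mathfrak p)$ and $X=\mu(p)p^{-s}$. Suppose that $p$ is inert, or split and at least a suitable absolute constant $p_0$. Then $\ft_p=1+bX+X^2$ with $-2<b<2$. More precisely,
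\[
b=-\frac{p^{1/2}\lambda_\pi}{p+1}\quad(p\text{ inert}),\qquad\qquad b=\frac{4\lambda}{2+\lambda^2}+O(p^{-1/2})\quad(p\text{ split}).
\]
\end{lem}
\begin{proof}
The isotropic lines $\ell$ and planes $\Pi$ of $\cL/p\cL$ form a generalized quadrangle of order $(p,p)$. The closure of $\Gamma^0(p)$ stabilizes the line $\ell_0$ spanned by $(0,0,1)$. Let $V$ be the space of vectors of $\pi_p$ fixed by the stabilizer of $\ell_0$ in $\sG(\Z_p)$. For $\varphi\in V$ let $\varphi_\ell$ be its translate attached to $\ell$. The vector in the proof of Proposition \ref{tpoly} is $\varphi'=\sum_{\ell\perp v_0}\varphi_\ell$.

Let $A\varphi$ be the sum of the $\varphi_\ell$ over the $\ell\neq\ell_0$ that span an isotropic plane with $\ell_0$. As $\pi_p$ is a full principal series, $V$ is the orthogonal sum $\C\varphi_0\oplus V_+\oplus V_-$. Here $\varphi_0$ is a spherical unit vector, $A=\pm p-1$ on $V_\pm$, $\dim V_+=2$ and $\dim V_-=1$. The set $\{\ell\perp v_0\}$ is an ovoid of $p^2+1$ points if $p$ is inert, and a grid of $(p+1)^2$ points if $p$ is split. Its characteristic function is a constant plus an eigenfunction of eigenvalue $\kappa_D(p)p-1$. So $\varphi'=0$ on $V_+$ in the inert case, and on $V_-$ in the split case.

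For $\mathsf H(\Z_p)$-invariant $\psi\in\pi_p$, let $z(\psi)$ be $\sum_j(pX)^jB_\psi(\sd(p^j))$ divided by its value at $\varphi_0$. By the Iwasawa decomposition, this is the integral of $B_\psi$ against the spherical section on $\mathsf H(\Q_p)$. So $z$ is an eigenfunctional for the Hecke algebra of $\mathsf H(\Q_p)$. We shall find $z(\varphi')=z_1(\varphi)(X+X^{-1})+z_0(\varphi)$, with functionals $z_0,z_1$ that are real on a basis with real Gram matrix. As $R_1=R$, the functional $z_1$ is proportional to the Bessel period. Hence $b=\langle z_0,z_1\rangle/\langle z_1,z_1\rangle$ in the dual of $V$. The line $\C\varphi_0$ plays no part, since $z_1(\varphi_0)=0$.

Let $\iota$ be the Atkin--Lehner involution of $V$, and put $\varphi_1=\iota\varphi_0$. The first Hecke operators of $\sG$ and of $\mathsf H$ give
\[
\langle\varphi_1,\varphi_0\rangle=\frac{p^{3/2}\lambda_\pi}{(p+1)(p^2+1)},\qquad z(\varphi_1')=p(X+X^{-1}+\lambda).
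\]
If $p$ is inert, the $V_-$-component of $\varphi_1$ has $z_1=p$ and $z_0=-p^{3/2}\lambda_\pi/(p+1)$. This proves the first formula.

Let $p$ be split. Each $\Pi$ is a vertex of the building of $\sG(\Q_p)$, adjacent to $p$ further vertices of the type of $\cL$. Let $\psi_\Pi$ be the sum of the $p$ corresponding translates of $\varphi_0$. Then $\sum_\Pi\psi_\Pi=\lambda_2\varphi_0$, with $\lambda_2=O(p^2)$ by temperedness. Put
\[
\varphi_2=p^{-1}\iota A\varphi_1=p^{-1}\sum_{\Pi\supset\ell_0}\psi_\Pi .
\]
It is orthogonal to $V_-$, because $\sum_{\ell\subset\Pi}\varphi_\ell=0$ for $\varphi\in V_-$. We have $\langle A\varphi_1,\varphi_1\rangle=p\langle\varphi_2,\varphi_0\rangle=\lambda_2/(p^2+1)$. So both components of $\varphi_1$ in $V_\pm$ have square norm $\frac12+O(p^{-1})$, and $\|\varphi_2\|^2=1+O(p^{-1})$. Also $\langle\varphi_2,\varphi_1\rangle=(p+1)\langle\varphi_1,\varphi_0\rangle$. Hence the $V_+$-components of $\varphi_1$ and $\varphi_2$ have Gram matrix ${\rm diag}(\frac12,1)+O(p^{-1/2})$.

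A plane not orthogonal to $v_0$ contains exactly one $\ell\perp v_0$. So $\varphi_2'=p^{-1}\lambda_2\varphi_0+\sum_{\Pi\perp v_0}\psi_\Pi$. The building of $\mathsf H(\Q_p)$ is a product of two trees, and the last sum is the sum of their two Hecke operators of distance $2$, applied to $\varphi_0$. Its eigenvalue is $p\lambda(X+X^{-1})+2(p-1)$. On our basis of $V_+$ we therefore have $z_1=p\,(1,\lambda)$ and $z_0=p\,(\lambda,2)+O(p^{1/2})$. This proves the second formula. Finally $|4\lambda|/(2+\lambda^2)\leq\sqrt2$.
\end{proof}

\end{document}
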